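\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\len}{length}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}

\title{Socles and quasi-Frobenius Hopf module algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a module algebra $A$ over a Hopf algebra $H$ of any dimension,
with a condition on the socle of $A$ in place of a chain condition.
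We prove that a semilocal $H$-simple algebra with a minimal right ideal
is quasi-Frobenius. If the antipode $S$ is surjective, we show that a
semiperfect $H$-semiprime algebra with essential right socle is a finite
direct product of $H$-simple quasi-Frobenius algebras. In particular every
semiprimary $H$-prime algebra is then $H$-simple. This answers a question of
Skryabin for all Hopf algebras with surjective antipode. For an arbitrary
antipode we reach the same conclusions if $A$ is $S(H)$-semiprime, or is
finite-dimensional modulo its radical.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

By the Wedderburn--Artin theory, a simple algebra with a minimal right ideal
is artinian, and a prime semiprimary algebra is simple. Suppose that a Hopf
algebra $H$ acts on an algebra $A$, and that we look only at the $H$-stable
ideals. The radical need not be one of them: in characteristic $p$ the
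algebra $k[x]/(x^p)$ has no proper nonzero ideal stable under $d/dx$. For
derivations, the simple objects with a minimal ideal were determined by Block
\cite{Bl}. For general Hopf algebras it is now understood that
\emph{quasi-Frobenius} algebras take the place of semisimple ones.

It was shown by Skryabin and Van Oystaeyen \cite[Lemma 4.2]{SV} that a right
artinian $H$-prime algebra is $H$-simple, and by Skryabin \cite{S2} that a
right artinian $H$-semiprime algebra is quasi-Frobenius. However, several
constructions in the subject, such as generalized rings of quotients and
dominions, yield algebras that are only known to be \emph{semiprimary}. These
have a nilpotent radical with semisimple quotient, but the layers of the
radical may have infinite length. If $H$ is finite-dimensional, a semiprimary
$H$-semiprime algebra is still quasi-Frobenius (see \cite{SV} and
\cite[Section 2]{S3}).

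For infinite-dimensional $H$ additional hypotheses have been needed. In
\cite[Proposition 3.2]{S4} a semiprimary $H$-semiprime algebra is decomposed
into $H$-simple factors, provided that $H$ acts locally finitely on a stable
subalgebra meeting every nonzero right ideal. In \cite[Section 2]{S5} Skryabin
raises the question \emph{whether every semiprimary $H$-prime algebra is
$H$-simple}, and settles the particular situation needed there. The point of
the question is that $H$-simplicity is the hypothesis of the projectivity
theorem for equivariant modules \cite[Theorem 7.6]{S1}.

In this paper we show that the artinian property is forced by the action.
For any Hopf algebra $H$ with antipode $S$ we prove the implication
\begin{equation}\label{first}
\left.\begin{array}{c}
A \text{ is semilocal and $H$-simple,}\\
\text{with a minimal right ideal}
\end{array}\right\}
\ \Longrightarrow\ A \text{ is quasi-Frobenius,}
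\end{equation}
and, for semiperfect $A$, the equivalence
\begin{equation}\label{second}
\left.\begin{array}{c}
A \text{ is $S(H)$-semiprime,}\\
\text{with essential right socle}
\end{array}\right\}
\ \Longleftrightarrow\
\left\{\begin{array}{c}
A \text{ is a finite direct product of}\\
\text{$H$-simple quasi-Frobenius algebras.}
\end{array}\right.
\end{equation}
These are Theorems \ref{simple theorem} and \ref{semiprime theorem}. They
assume no chain condition on $A$, no nilpotency of its radical, and no
finiteness of the action. Since left perfect algebras are semiperfect with
essential right socle, (\ref{second}) applies to them, and in particular to
semiprimary algebras.

If $S$ is surjective then $S(H)=H$, so Skryabin's question has an affirmative
answer. This covers the Hopf algebras in the main theorem of \cite{S5} and
their finite duals. For an arbitrary antipode we also obtain an affirmative
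answer when $A$ is finite-dimensional modulo its radical. We do not settle the
case in which $S$ is not surjective and that quotient is infinite-dimensional;
Remark \ref{what remains} gives the form that a counterexample must have.

The plan of the paper is the following. The rest of this section fixes
notation and recalls the twisting functors of \cite{SV}. In Section~2 we show
that twisting turns a chain of left ideals, however deep it lies in the
radical, into a chain of submodules of a fixed semisimple module. This is the
main new step. In Section~3 we combine it with a Perron--Frobenius argument,
of a kind used for related purposes in \cite{S2, S5}, to put $A$ in triangular
form. Sections 4 and 5 contain the proofs of (\ref{first}) and (\ref{second}).
In an appendix we test the hypotheses on examples.

\subsection*{Module algebras}

We work over an arbitrary field $k$, and algebras have a unit. Throughout,
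$H$ is a Hopf algebra with $\Delta(h)=h\1\otimes h\2$, and $A$ is a left
$H$-module algebra \cite{M}. Thus $h\cdot(ab)=(h\1\cdot a)(h\2\cdot b)$ and
$h\cdot 1=\eps(h)1$. The antipode $S$ is not assumed to be bijective.

The algebra $A$ is \emph{$H$-semiprime} if it has no nonzero nilpotent
$H$-stable ideal. A nonzero $A$ is \emph{$H$-prime} if any two nonzero
$H$-stable ideals have nonzero product, and \emph{$H$-simple} if $0$ and $A$
are its only $H$-stable ideals. The same terms apply to the Hopf subalgebras
$S(H)$ and $S^2(H)$. An $S(H)$-semiprime algebra is clearly $H$-semiprime.

\begin{lemma}\label{annihilators}
The left annihilator of an $H$-stable ideal is $H$-stable, and its right
annihilator is $S(H)$-stable.
\end{lemma}
\begin{proof}
This follows from the identities
\[
(h\cdot a)\,b=h\1\cdot\bigl(a\,(S(h\2)\cdot b)\bigr),\qquad
a\,(S(h)\cdot b)=S(h\1)\cdot\bigl((h\2\cdot a)\,b\bigr). \qedhere
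\]
\end{proof}

We denote by $J$ the Jacobson radical of $A$, by $R$ its right socle, and by
$L$ its left socle, so that $RJ=0=JL$. Recall that $A$ is \emph{semilocal} if
$A/J$ is semisimple, and \emph{semiperfect} if in addition idempotents lift
modulo $J$. It is \emph{quasi-Frobenius} if it is left artinian and left
self-injective, a condition which is left-right symmetric. We refer to
\cite{AF} for the standard properties of these rings and of perfect rings.

\subsection*{Twisted modules}

\begin{definition}
A matrix $c=(c_{ij})\in M_n(H)$ is \emph{multiplicative} if
$\Delta(c_{ij})=\sum_l c_{il}\otimes c_{lj}$ and $\eps(c_{ij})=\delta_{ij}$.
\end{definition}

The inverse of such a matrix is $(S(c_{ij}))$, and the matrix $c^\vee$ with
entries $c^\vee_{ij}=S(c_{ji})$ is again multiplicative. Block sums of
multiplicative matrices are multiplicative. Every finite subset of $H$ lies in
a finite-dimensional subcoalgebra, hence in the span of the entries of some
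multiplicative matrix. For $X\subseteq A$ we write $c\cdot X$ for the set of
all $c_{ij}\cdot x$ with $x\in X$.

A multiplicative matrix of size $n$ defines an algebra homomorphism
\[
\theta_c:A\to M_n(A),\qquad \theta_c(a)=(c_{ij}\cdot a).
\]
For a left $A$-module $M$, let $T_cM$ be the space of columns $M^n$ with $a$
acting as $\theta_c(a)$. For a right $A$-module $Y$, let $U_cY$ be the space
of rows $Y^n$ with $a$ acting as $\theta_c(a)$ on the right. Both functors are
exact. Directly from the definition,
\begin{equation}\label{kills}
a \text{ annihilates } T_cM \iff c\cdot a \text{ annihilates } M,
\end{equation}
and similarly for $U_cY$.

For a matrix $g$ over $A$, let $\rho_g$ be the map of free left modules given
by right multiplication of rows by $g$. Let $\lambda_g$ be the map of free
right modules given by left multiplication of columns by $g$. We apply
$\theta_c$ to matrices entry by entry. The next lemma is a matrix form of
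facts from \cite[Section 1]{SV}.

\begin{lemma}\label{free}
Let $c$ be multiplicative of size $n$.
\begin{enumerate}
\item[(i)] There is an isomorphism $T_cA\cong A^n$ of left modules under which
$T_c(\rho_g)$ becomes $\rho_{\theta_{c^\vee}(g)}$ for every $g$.
\item[(ii)] There is an isomorphism $U_{c^\vee}A\cong A^n$ of right modules
under which $U_{c^\vee}(\lambda_g)$ becomes $\lambda_{\theta_c(g)}$ for
every $g$.
\end{enumerate}
In particular $T_c$ preserves finitely generated projective modules.
\end{lemma}
\begin{proof}
It suffices to treat $g=a\in A$.

(i) Let $\psi:A^n\to T_cA$ be the module map that sends the standard basis to
the standard basis. Then $\psi(x)_i=\sum_j c_{ij}\cdot x_j$, so $\psi$ is
bijective, with $\psi^{-1}(y)_m=\sum_i S(c_{mi})\cdot y_i$. Since
$\Delta S(c_{mi})=\sum_l S(c_{li})\otimes S(c_{ml})$, we compute:
\[
\psi^{-1}(\psi(x)a)_m
=\sum_{i,l}\bigl(S(c_{li})\cdot\psi(x)_i\bigr)\bigl(S(c_{ml})\cdot a\bigr)
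=\sum_l x_l\,(c^\vee_{lm}\cdot a).
\]

(ii) The corresponding map $\phi:A^n\to U_{c^\vee}A$ is given by
$\phi(x)_i=\sum_j S(c_{ij})\cdot x_j$. Its inverse is
$\phi^{-1}(y)_m=\sum_i c_{mi}\cdot y_i$, and
\[
\phi^{-1}(a\phi(x))_m
=\sum_{i,l}(c_{ml}\cdot a)\bigl(c_{li}\cdot\phi(x)_i\bigr)
=\sum_l (c_{ml}\cdot a)\,x_l. \qedhere
\]
\end{proof}

\section{The socle and chains of submodules}

In this section $A$ is semilocal. For a submodule $N$ of a finitely generated
projective left module $F$ we put
\[
t(N)=\len\bigl((N+JF)/JF\bigr).
\]
This number ignores everything inside $JF$. The socle tells us when it must
nevertheless increase.

\begin{lemma}\label{top}
If $N'\subseteq N\subseteq F$ and $RN\not\subseteq N'$, then $t(N')<t(N)$.
\end{lemma}
\begin{proof}
Otherwise $N\subseteq N'+JF$, whence $RN\subseteq RN'+RJF\subseteq N'$.
\end{proof}

We define the ideals
\[
I_c=A(c\cdot R)A,\qquad I=A(H\cdot R)A.
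\]
The ideal $I$ is $H$-stable and contains $R$. Every finite subset of $I$ lies
in some $I_c$.

\begin{proposition}\label{count}
Let $0=N_0\subseteq N_1\subseteq\cdots\subseteq N_r$ be submodules of a
finitely generated projective left module $F$, such that
$I_cN_i\not\subseteq N_{i-1}$ for $i=1,\dots,r$. Then the submodule $T_cN_r$
of $T_cF$ satisfies $t(T_cN_r)\geq r$.
\end{proposition}
\begin{proof}
The set $c\cdot R$ does not annihilate $N_i/N_{i-1}$, since the ideal it
generates does not. By (\ref{kills}) and exactness, $R$ does not annihilate
$T_cN_i/T_cN_{i-1}$. Lemma \ref{top}, applied in the projective module $T_cF$,
gives $t(T_cN_{i-1})<t(T_cN_i)$ for each $i$.
\end{proof}

\begin{corollary}\label{finite length}
Let $c$ have size $n$ and let $e\in I_c$ be an idempotent. Then $eA$ has length
at most $n\len(A/J)$ as a left $eAe$-module. In particular, if $I=A$ then $A$
is left artinian.
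\end{corollary}
\begin{proof}
Let $0=X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_r$ be $eAe$-submodules of
$eA$, and put $N_i=AX_i$. Then $eN_i=X_i$, so $eN_i\not\subseteq N_{i-1}$.
By Proposition \ref{count} and Lemma \ref{free},
\[
r\leq t(T_cN_r)\leq t(T_cA)=n\len(A/J). \qedhere
\]
\end{proof}

\begin{corollary}\label{common top}
Let $\alpha:P\to Q$ be a map of finitely generated projective left modules
with $I_c\,\alpha(P)\neq0$. Then the image of $T_c\alpha$ is not contained in
$J\,T_cQ$. In particular $T_cP$ and $T_cQ$ have a common simple quotient.
\end{corollary}
\begin{proof}
Apply Proposition \ref{count} to the chain $0\subseteq\alpha(P)$.
\end{proof}

For right modules, Lemma \ref{free} supplies freeness only for the matrices
$c^\vee$. This is why $S(H)$ appears in the next statement.

\begin{corollary}\label{mirror}
If $A(S(H)\cdot L)A=A$, then $A$ is right artinian.
\end{corollary}
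\begin{proof}
Choose $c$, of size $n$, with $A(c^\vee\cdot L)A=A$. Then $L$ does not
annihilate $U_{c^\vee}Y$ for any nonzero right module $Y$. Since $JL=0$, the
right-handed version of Lemma \ref{top} holds in $U_{c^\vee}A\cong A^n$.
As above, it bounds the length of any strictly increasing chain of right
ideals by $n\len(A/J)$.
\end{proof}

\section{Weights and triangular decompositions}

In this section $A$ is semiperfect. Let $P_i=Ae_i$, $i=1,\dots,s$, represent
the indecomposable projective left modules, and let $V_i=P_i/JP_i$. Fix a
decomposition of $1$ into orthogonal primitive idempotents. For
$\Omega\subseteq\{1,\dots,s\}$, let $e_\Omega$ be the sum of those which are
equivalent to some $e_i$ with $i\in\Omega$.

For an ideal $K$ we put $\Omega(K)=\{i\mid KV_i\neq0\}$. By Nakayama's lemma,
$i\in\Omega(K)$ if and only if $KP_i=P_i$, that is, $e_i\in K$. Hence
$e_{\Omega(K)}\in K$. The set $\Omega(K)$ is empty exactly when
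$K\subseteq J$, and $\Omega(Ae_\Omega A)=\Omega$.

\begin{definition}
A set $\Omega$ is \emph{stable} if the ideal $Ae_\Omega A$ is $H$-stable. It is
\emph{minimal} if it is minimal among the nonempty stable sets.
\end{definition}

\begin{lemma}\label{stable}
If $K$ is an $H$-stable ideal, then $\Omega(K)$ is stable.
\end{lemma}
\begin{proof}
Let $e=e_{\Omega(K)}$. For every $c$ the idempotent matrix $\theta_c(e)$ has
entries in $K$. The ideal $K$ annihilates all simple modules of $A/AeA$. So the
image of $\theta_c(e)$ in $M_n(A/AeA)$ is an idempotent in the radical, hence
zero. Thus $H\cdot e\subseteq AeA$, and
$h\cdot(aeb)=(h\1\cdot a)(h\2\cdot e)(h\3\cdot b)$ lies in $AeA$.
\end{proof}

For a left module $M$, let $\mu_i(M)$ be the length of $e_iM$ over $e_iAe_i$.
This function is additive on exact sequences, and $\mu_i(V_j)=\delta_{ij}$.

For the rest of this section we fix a minimal set $\Omega\subseteq\Omega(I)$
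and put $e=e_\Omega$. By Corollary \ref{finite length}, $\mu_i(M)$ is finite
for $i\in\Omega$ whenever $M$ is finitely generated.

We call a multiplicative matrix $c$ \emph{large} if $e\in I_c$ and the
integers
\[
b_{ij}=\mu_i(T_cV_j),\qquad i,j\in\Omega,
\]
are all positive. They are finite, because $T_cV_j$ is a quotient of $T_cA$.

\begin{proposition}\label{weights}
Every multiplicative matrix is a diagonal block of a large one. If $c$ is large
of size $n$, then
\begin{equation}\label{eigenvector}
\sum_{j\in\Omega}b_{ij}\,\mu_j(A)=n\,\mu_i(A)\qquad(i\in\Omega),
\end{equation}
and there are real numbers $w_i>0$ such that
$w(M)=\sum_{i\in\Omega}w_i\mu_i(M)$ satisfies
\begin{equation}\label{scaling}
w(T_cM)=n\,w(M)
\end{equation}
for every left module $M$ on which $w$ is finite.
\end{proposition}
\begin{proof}
For $i\in\Omega$, the ideal $K=A(H\cdot e_i)A$ is $H$-stable, contains $e_i$
and lies in $AeA$. By Lemma \ref{stable} and minimality, $\Omega(K)=\Omega$.
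Hence for each $j\in\Omega$ some element $h\cdot e_i$ acts nontrivially on
$V_j$. In view of (\ref{kills}), adding finitely many blocks makes any $c$
large.

Suppose that $\sum_{i\in\Omega}\mu_i(M)$ is finite. Then $M$ has a finite
filtration in which each factor is either some $V_j$ with $j\in\Omega$, or is
annihilated by $e$. Indeed, a nonzero element of $e_jM$ generates a submodule
with quotient $V_j$, and we may use induction on that sum. If $eN=0$, then the
$H$-stable ideal $AeA$ annihilates $N$, so $e$ annihilates $T_cN$. Therefore
\[
\mu_i(T_cM)=\sum_{j\in\Omega}b_{ij}\,\mu_j(M)\qquad(i\in\Omega).
\]
Taking $M=A$ gives (\ref{eigenvector}). By Perron's theorem, the positive
matrix $(b_{ij})$ has a positive left eigenvector $(w_i)$. Pairing it with the
positive vector $(\mu_j(A))$ shows that its eigenvalue is $n$. This proves
(\ref{scaling}).
\end{proof}

\begin{proposition}\label{triangular}
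Let $\Omega'\subseteq\Omega$, and put $e'=e_{\Omega'}$ and $f'=1-e'$. Assume
that $S(H)\cdot e'\subseteq Ae'A$. Then $e'Af'=0$, and for every large $c$ of
size $n$,
\[
T_c(Ae')\cong(Ae')^n,\qquad T_c(Af')\cong(Af')^n.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{free}, $T_c(Ae')$ is the row module of the idempotent matrix
$\theta_{c^\vee}(e')$, whose entries lie in $Ae'A$. So this module equals its
product with $Ae'A$, and is a direct sum of modules $P_i$ with
$i\in\Omega'$. It is also a direct summand of $T_cA\cong A^n$. By the
Krull--Schmidt theorem,
\[
T_c(Ae')\oplus Q\cong(Ae')^n,
\]
where $Q$ is again a direct sum of such $P_i$. Equation (\ref{scaling}) gives
$w(Q)=0$. Since $w(P_i)\geq w_i>0$, we have $Q=0$. The second isomorphism
follows by cancellation.

Suppose that $0\neq a\in e'Af'$. Right multiplication by $a$ is a map
$Ae'\to Af'$ whose image is not annihilated by $e'\in I_c$. By Corollary
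\ref{common top}, the modules $(Ae')^n$ and $(Af')^n$ have a common simple
quotient. This contradicts the definition of $e'$.
\end{proof}

\section{Simple module algebras}

Throughout this section $A$ is semilocal and $H$-simple, and $R\neq0$. Then
$I=A$, so $A$ is left artinian by Corollary \ref{finite length}. In particular
it is semiperfect, and Section~3 applies with $\Omega=\{1,\dots,s\}$ and $e=1$.
We first pass from left modules to right modules.

\begin{lemma}\label{S simple}
The algebra $A$ is $S(H)$-simple and $S^2(H)$-simple, and it is right artinian.
\end{lemma}
\begin{proof}
Let $K$ be a nonzero $S(H)$-stable ideal, let $0\neq a\in K$, and let $c$ be
large. Since $I_c=A$, Corollary \ref{common top} applies to $\rho_a$. By Lemma
\ref{free} it shows that some entry of $\theta_{c^\vee}(a)$ lies outside $J$.
So $\Omega'=\Omega(K)$ is nonempty.

By Lemma \ref{stable} for the Hopf algebra $S(H)$, the set $\Omega'$ satisfies
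the hypothesis of Proposition \ref{triangular}. In the notation used there,
$e'Af'=0$, and $T_c(Ae')$ and $T_c(Af')$ have no common simple quotient. As
$I_c=A$, Corollary \ref{common top} also gives $f'Ae'=0$. Hence $e'$ is
central.

Now $f'$ annihilates $T_c(Ae')\cong(Ae')^n$, so $c\cdot f'\subseteq Af'$ by
(\ref{kills}). This holds for all large $c$, so the proper ideal $Af'$ is
$H$-stable. Therefore $f'=0$ and $K=A$. This proves that $A$ is
$S(H)$-simple. The same result for the Hopf algebra $S(H)$ shows that $A$ is
$S^2(H)$-simple.

Finally, $L\neq0$ because $A$ is left artinian. Thus $A(S(H)\cdot L)A=A$, and
Corollary \ref{mirror} applies.
\end{proof}

At this point (\ref{first}) follows from the main result of \cite{S2}. We give
a direct proof, since Proposition \ref{count} makes it short. The idea that
repeated twisting splits off most of a projective presentation is close to
arguments in \cite{KMMZ} and \cite{CST}.

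Fix a large $c$ of size $n$, and put $T=T_c$, $d=c^{\vee\vee}$ and $U=U_d$.
The entries of $d$ are the elements $S^2(c_{ij})$. Since $A$ is $S^2(H)$-simple,
we may enlarge $c$ so that no $d\cdot e_i$ annihilates any simple right module.
Then every simple right module is a composition factor of $UY$ for every simple
$Y$. We have $UA\cong A^n$ by Lemma \ref{free}(ii). So the Perron argument of
Proposition \ref{weights} gives an additive function $w'$ on finitely generated
right modules, positive on nonzero ones, such that
\begin{equation}\label{right scaling}
w'(UY)=n\,w'(Y).
\end{equation}

For a submodule $N$ of a finitely generated projective left module $F$, put
\[
\delta(N,F)=\min\{\,w(N\cap F'')\mid F=F'\oplus F'',\ F'\subseteq N\,\}.
\]
This measures how far $N$ is from being a direct summand. Let
$\kappa=\min_i w_i/\max_i w_i$, so that $0<\kappa\leq1$.

\begin{lemma}\label{defect}
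We have $\delta(TN,TF)\leq(n-\kappa)\,\delta(N,F)$.
\end{lemma}
\begin{proof}
Choose a decomposition attaining the minimum, and put $K=N\cap F''$. Then
$N=F'\oplus K$. Proposition \ref{count}, applied to a composition series of
$K\subseteq F''$, gives $t(TK)\geq\len K$.

As $A$ is semiperfect, we can write $TF''=G'\oplus G''$ with $G'\subseteq TK$
and $TK\cap G''\subseteq JG''$. Then $G'/JG'$ has length $t(TK)$, so
$w(G')\geq\kappa\,w(K)$. For the decomposition
$TF=(TF'\oplus G')\oplus G''$ we compute:
\[
w(TN\cap G'')=w(TK)-w(G')\leq(n-\kappa)\,w(K). \qedhere
\]
\end{proof}

\begin{lemma}\label{ext}
For every finitely generated left module $M$ there is an isomorphism of right
modules
\[
\Ext^1_A(TM,A)\cong U\Ext^1_A(M,A).
\]
\end{lemma}
\begin{proof}
Take a resolution of $M$ by finitely generated free modules, with
differentials $\rho_{g_i}$. The dual complex has differentials $\lambda_{g_i}$.
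By Lemma \ref{free}(i), $TM$ has a free resolution with differentials
$\rho_{\theta_{c^\vee}(g_i)}$. Its dual has differentials
$\lambda_{\theta_{c^\vee}(g_i)}$. By Lemma \ref{free}(ii), applied to
$c^\vee$, this is the image of the first dual complex under the exact functor
$U$.
\end{proof}

\begin{theorem}\label{simple theorem}
Let $H$ be any Hopf algebra. A semilocal $H$-simple algebra with a minimal
right ideal is quasi-Frobenius.
\end{theorem}
\begin{proof}
By Baer's criterion it remains to show that $Y=\Ext^1_A(A/N,A)$ vanishes for
every left ideal $N$. By Lemma \ref{defect}, for each $m\geq1$ we have
\[
T^m(A/N)\cong G/K,\qquad w(K)\leq(n-\kappa)^m\,\delta(N,A),
\]
with $G$ projective. The module $\Ext^1_A(G/K,A)$ is a quotient of
$\Hom_A(K,A)$. Since $K$ is generated by $\len K$ elements, $\Hom_A(K,A)$
embeds in $A^{\len K}$. Using Lemma \ref{ext} and (\ref{right scaling}), we
obtain
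\[
n^m\,w'(Y)=w'\bigl(\Ext^1_A(G/K,A)\bigr)\leq w'(A)\len K\leq C\,(n-\kappa)^m,
\]
where $C$ does not depend on $m$. Hence $Y=0$.
\end{proof}

\section{Semiprime module algebras}

In this section we split a semiprime algebra into simple factors, and then
draw the consequences for perfect and semiprimary algebras.

\begin{lemma}\label{no radical}
If $A$ is $H$-semiprime and $R$ is an essential right ideal, then $J$ contains
no nonzero $H$-stable ideal.
\end{lemma}
\begin{proof}
Let $K\subseteq J$ be an $H$-stable ideal. Its left annihilator $K'$ contains
$R$, and is $H$-stable by Lemma \ref{annihilators}. The ideal $K\cap K'$ is
$H$-stable of square zero, hence zero. So $K\cap R=0$, and $K=0$.
\end{proof}

\begin{proposition}\label{corner}
Let $A\neq0$ be semiperfect and $H$-semiprime, with essential right socle.
There is an idempotent $e\neq0$ such that, with $f=1-e$:
\begin{enumerate}
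\item[(i)] $eAf=0$, and $Ae$ is a minimal nonzero $H$-stable ideal;
\item[(ii)] $fAe$ is an $S(H)$-stable ideal of square zero;
\item[(iii)] if $A/J$ is finite-dimensional, then $fAe=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The ideal $I$ is nonzero, so $\Omega(I)$ is a nonempty stable set by Lemmas
\ref{no radical} and \ref{stable}. Choose a minimal $\Omega\subseteq\Omega(I)$
and let $e=e_\Omega$.

(i) Proposition \ref{triangular} with $\Omega'=\Omega$ gives $eAf=0$. Hence
$AeA=Ae$ and $AfA=fA$, and the first of these ideals is $H$-stable. Let
$K\subseteq Ae$ be a nonzero $H$-stable ideal. Then $\Omega(K)$ is a nonempty
stable subset of $\Omega$, so $e\in K$ and $K=Ae$.

(ii) The right annihilator of $Ae$ is $fA$, which is therefore $S(H)$-stable
by Lemma \ref{annihilators}. Now $fAe=Ae\cap fA$, and its square is zero.

(iii) Put $v_i=\dim_k V_i$ and let $c$ be large of size $n$. For $j\in\Omega$,
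\[
n\,v_j=\dim_k T_cV_j\geq\sum_{i\in\Omega}b_{ij}\,v_i,
\]
with equality if and only if $f$ annihilates $T_cV_j$. We multiply by
$\mu_j(A)$ and sum over $j\in\Omega$. By (\ref{eigenvector}) the two sides
become equal, so equality holds for each $j$.

The left module $A/fA\cong eAe$ has finite length by Corollary
\ref{finite length}, and its composition factors are among the $V_j$ with
$j\in\Omega$. Thus $f$ annihilates $T_c(A/fA)$, which means that
$c\cdot f\subseteq fA$. It follows that $fA=AfA$ is $H$-stable. Then $fAe$ is an
$H$-stable ideal of square zero, hence zero.
\end{proof}

\begin{theorem}\label{semiprime theorem}
Let $H$ be any Hopf algebra and $A$ a semiperfect $H$-module algebra. The
following conditions are equivalent:
\begin{enumerate}
\item[(a)] $A$ is $S(H)$-semiprime and has essential right socle;
\item[(b)] $A$ is a finite direct product of $H$-simple quasi-Frobenius
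$H$-module algebras.
\end{enumerate}
If $S$ is surjective, or if $A/J$ is finite-dimensional, they are also
equivalent to:
\begin{enumerate}
\item[(c)] $A$ is $H$-semiprime and has essential right socle.
\end{enumerate}
\end{theorem}
\begin{proof}
An artinian algebra has essential right socle, so (b) implies (a) by Lemma
\ref{S simple}. Clearly (a) implies (c), and these two conditions coincide when
$S$ is surjective.

Suppose now that $A\neq0$, and that either (a) holds, or (c) holds with $A/J$
finite-dimensional. In both cases the idempotent of Proposition \ref{corner}
satisfies $eAf=fAe=0$, so it is central. The ideal $Af$ is the left annihilator
of $Ae$, hence $H$-stable. Thus $A=Ae\times Af$ as an $H$-module algebra, and
both factors inherit the hypotheses. The factor $Ae$ is $H$-simple by
Proposition \ref{corner}(i), and quasi-Frobenius by Theorem
\ref{simple theorem}. The factor $Af$ has fewer simple modules than $A$, so
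(b) follows by induction.
\end{proof}

By a theorem of Bass \cite{Ba}, a left perfect ring is semiperfect, and each of
its nonzero right modules has a simple submodule. Semiprimary rings are left
perfect. We arrive at our answer to the question in \cite{S5}.

\begin{corollary}\label{answer}
Let $A$ be an $H$-prime algebra which is semiprimary, or more generally left
perfect. Assume that $S$ is surjective, or that $A$ is $S(H)$-semiprime, or
that $A/J$ is finite-dimensional. Then $A$ is $H$-simple and quasi-Frobenius.
\end{corollary}
\begin{proof}
Theorem \ref{semiprime theorem} applies, and by $H$-primeness the product in
(b) has only one factor.
\end{proof}

\begin{corollary}
Let $S$ be surjective and let $A$ be any left perfect $H$-module algebra. If
$J_H$ is the largest $H$-stable ideal contained in $J$, then $A/J_H$ is
quasi-Frobenius. Every $H$-stable ideal with $H$-prime quotient is maximal
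among the proper $H$-stable ideals.
\end{corollary}
\begin{proof}
Quotients of $A$ are left perfect. The radical of $A/J_H$ is $J/J_H$, which
contains no nonzero $H$-stable ideal. So $A/J_H$ is $H$-semiprime, and Theorem
\ref{semiprime theorem} applies. The second assertion is Corollary
\ref{answer}.
\end{proof}

\begin{remark}
If $S$ is bijective, then $H^{\mathrm{cop}}$ is a Hopf algebra acting on
$A^{\mathrm{op}}$. In this case the results of Sections 4 and 5 remain true
with left and right interchanged. In particular they hold for right perfect
algebras.
\end{remark}

\begin{remark}\label{what remains}
Suppose that some semiprimary $H$-prime algebra $A$ is not $H$-simple. By
Corollary \ref{answer}, the antipode is not surjective and $A/J$ is
infinite-dimensional. By Proposition \ref{corner} and Corollary
\ref{finite length},
\[
A=\begin{pmatrix} eAe & 0\\ fAe & fAf\end{pmatrix},
\]
where $eAe$ is left artinian, and $fAe$ is a nonzero ideal that is stable under
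$S(H)$ but not under $H$. We do not know whether such an algebra exists.
\end{remark}

\section{Appendix: Examples}

We close by showing that the hypotheses on the socle, on the size of $A/J$ and
on the existence of an antipode cannot simply be omitted.

\begin{example}
Let $k$ have characteristic $p>0$ and let
\[
A=k[x_1,x_2,\dots]/(x_1^p,x_2^p,\dots).
\]
Let $H$ be the polynomial algebra on primitive elements
$\partial_1,\partial_2,\dots$, acting by partial derivatives. Then $A$ is local
with nil radical. Every nonzero element has a derivative, of some order, which
is a nonzero scalar. So $A$ is $H$-simple. Its socle is zero, and it is not
artinian. Thus in Theorem \ref{simple theorem} the existence of a minimal right
ideal cannot be replaced by the assumption that the radical is nil.
\end{example}

\begin{example}
Let $H$ act trivially. The algebra $k[[x]]$ is local and $H$-prime with zero
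socle. For an infinite-dimensional vector space $V$, the algebra $\End_k(V)$ is
$H$-prime with essential right socle, but it is not semilocal. Neither algebra
is $H$-simple. So both hypotheses on the ring are needed in Theorem
\ref{semiprime theorem}.
\end{example}

\begin{example}
Let $A\neq0$ be any finite-dimensional algebra, with a faithful representation
$\theta:A\to M_n(k)$. Let $B$ be the free algebra on symbols $c_{ij}$, made into
a bialgebra by declaring $(c_{ij})$ multiplicative. The rule
$c_{ij}\cdot a=\theta(a)_{ij}1$ makes $A$ a $B$-module algebra. Every nonzero
$B$-stable ideal contains a nonzero scalar, so $A$ is $B$-simple. Hence Theorem
\ref{simple theorem} has no analogue for bialgebras.
\end{example}

\end{document}
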